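\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Har}{\operatorname{Har}}

\begin{document}

\title{A short proof of double ergodicity for II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the double ergodicity theorem of Das and Peterson, which identifies the biharmonic operators of a normal regular strongly generating hyperstate with the center of the underlying tracial von Neumann algebra. The proof does not use the Poisson boundary. Instead, the commutators of a biharmonic operator with the generators produce a sequence of nonnegative numbers that is both nondecreasing and summable, and hence is zero. The same computation gives Popa's MV-property for all finite factors, with no reduction to the separable case.
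\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group, and let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. A function $f \in \ell^\infty\Gamma$ is biharmonic if it is fixed by the Markov operators of both the left and the right random walk, that is, if
\[
f(g) = \sum_{h} \mu(h) f(hg) = \sum_{h} \mu(h) f(gh), \qquad g \in \Gamma.
\]
Such functions were studied by Raugi \cite{raugi88}, Willis \cite{willis} and Kaimanovich \cite{kaimanovich}, and they are always constant. For abelian groups this is the Choquet--Deny theorem \cite{choquetdeny}, and in general it expresses the double ergodicity of the Poisson boundary.

Das and Peterson \cite{daspeterson} found the counterpart of this result for a von Neumann algebra $M$ with a normal faithful tracial state $\tau$. The measure is replaced by a hyperstate, i.e., a state $\varphi$ on $\BB(L^2(M,\tau))$ extending $\tau$. The two Markov operators are replaced by unital completely positive (u.c.p.)\ maps $\PP_\varphi$ and $\PP_\varphi^{\rm o}$ on $\BB(L^2(M,\tau))$, which average over right and left multiplications respectively (see Section~\ref{sec:hyperstates} for the definitions). Writing $\Har(\,\cdot\,)$ for the space of fixed points, their double ergodicity theorem \cite[Theorem 3.1]{daspeterson} is the following. The purpose of this note is to give it a direct proof.

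\begin{thma}[Theorem~\ref{thm:biharmonic} below]\label{thma:A}
If $\varphi$ is a normal regular strongly generating hyperstate for a tracial von Neumann algebra $(M,\tau)$, then
\[
\Har(\PP_\varphi) \cap \Har(\PP_\varphi^{\rm o}) = \mathcal Z(M).
\]
\end{thma}

Popa had asked in \cite[Problem 7.4]{popaergodic} and \cite[Problem 6.3]{popatight} whether every II$_1$ factor has the MV-property, meaning that each operator on $L^2(M,\tau)$ can be weakly averaged to a scalar by left and right unitaries. Das and Peterson deduced a positive answer from Theorem~\ref{thma:A}. We also recover this result, in the general form of \cite[Theorem 3.3]{daspeterson}.

\begin{thma}[Theorem~\ref{thm:mv} below]\label{thma:B}
Suppose $(M,\tau)$ is generated by a group of unitaries $\mathcal G$. For every $T \in \BB(L^2(M,\tau))$, the weakly closed convex hull of $\{ u(JvJ)T(Jv^*J)u^* \mid u,v \in \mathcal G\}$ contains an element of $\mathcal Z(M)$. In particular, the MV-property holds for every finite factor.
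\end{thma}

The proof of Theorem~\ref{thma:A} in \cite{daspeterson} rests on the fact that the fixed points of a u.c.p.\ map with a faithful invariant state form an algebra. The vector state given by $\hat 1$ is shown to be faithful and $\PP_\varphi^{\rm o}$-invariant on $\Har(\PP_\varphi)$, but this space need not be closed under multiplication. One therefore first gives it a new product, which turns it into a von Neumann algebra. This is Izumi's Poisson boundary \cite{izumi}, and its construction uses the Choi--Effros theorem \cite{choieffros} or a minimal dilation. One then shows that the biharmonic projections of the boundary commute with $M$, and computes the relative commutant of $M$ in the boundary. Zhou's recent extension of the theorem to non-tracial algebras \cite{zhou} also passes through the boundary and its faithful stationary state.

We use neither a new product nor a faithful or invariant state. Write $\PP_\varphi^{\rm o}(T) = \sum_i a_i^* T a_i$ with $a_i \in M$, and for a biharmonic operator $T$ consider
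\[
d_n = \sum_{i, i_1, \ldots, i_n} \| [T,a_i]\, a_{i_1} \cdots a_{i_n} \hat 1 \|_2^2 .
\]
Since $T$ is $\PP_\varphi^{\rm o}$-harmonic, the series $\sum_n d_n$ telescopes and is bounded by $\|T\|^2$. Since each $[T,a_i]$ is $\PP_\varphi$-harmonic, the sequence $d_n$ is nondecreasing. Hence it vanishes, so $T$ commutes with $M$, and by symmetry $T$ commutes with $M'$. The vanishing of $d_n$ (Lemma~\ref{lem:main}) needs no generation hypothesis. For this reason Theorem~\ref{thma:B} follows from finite averages, whether or not $\mathcal G$ is countable.

The idea of showing that mean square increments are at once summable and monotone is classical. We take it from Raugi's treatment of the Choquet--Deny theorem \cite{raugi83, raugi04}; see \cite[Section 3]{benardfrisch} for the earlier history of the square-increment estimate. The commutator identity (\ref{eq:defect}) below is also standard. It is used in the proof of \cite[Proposition 2.5]{daspeterson}, and Zhou \cite[Section 1.4]{zhou} combines it with a telescoping sum and a recurrence estimate in his proof of the bicentralizer conjecture. Our contribution is the observation that, for a biharmonic operator, the sum in (\ref{eq:defect}) is subharmonic for the opposite convolution operator. This is what allows the classical argument to run directly in $\BB(L^2(M,\tau))$.

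\section{Hyperstates and convolution operators}\label{sec:hyperstates}

In this section we recall the definitions from \cite{daspeterson} and write the two convolution operators as sums. We let $J\hat x = \widehat{x^*}$ be the canonical conjugation on $L^2(M,\tau)$, so that $M' = JMJ$ and $Ja^*J\hat x = \widehat{xa}$. Sums of operators are taken in the strong operator topology. Note that if $\sum_i c_i^*c_i = 1$, then $V\eta = (c_i\eta)_i$ is an isometry, and so $T \mapsto \sum_i c_i^*Tc_i = V^*(T \otimes 1)V$ is a well-defined normal u.c.p.\ map.

For a hyperstate $\varphi$, the map $\PP_\varphi$ is determined by
\[
\langle \PP_\varphi(T)\hat x, \hat y\rangle = \varphi(y^*Tx), \qquad x,y \in M.
\]
The hyperstate is regular if $\PP_\varphi$ preserves the canonical trace on $M'$, i.e., if $\varphi(S) = \langle S\hat 1,\hat 1\rangle$ for all $S \in M'$. In that case $\varphi^*(T) = \varphi(JT^*J)$ is also a hyperstate, and one sets $\PP_\varphi^{\rm o}(T) = J\PP_{\varphi^*}(JTJ)J$.

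The following is the standard form of \cite[Proposition 2.8]{daspeterson}, which we prove in order to keep this note self-contained.

\begin{prop}\label{prop:form}
If $\varphi$ is a normal regular hyperstate, then there is a countable $\tau$-orthogonal family $\{a_i\}_i \subset M$ with $\varphi(T) = \sum_i \langle T\hat a_i, \hat a_i\rangle$. For any such family, setting $b_i = Ja_i^*J$, we have $\sum_i a_i^*a_i = \sum_i b_i^*b_i = 1$ and
\[
\PP_\varphi(T) = \sum_i b_i^* T b_i, \qquad \PP_\varphi^{\rm o}(T) = \sum_i a_i^* T a_i.
\]
\end{prop}

\begin{proof}
Diagonalizing the density operator of $\varphi$ gives orthogonal vectors $\xi_i$ with $\varphi(T) = \sum_i \langle T\xi_i,\xi_i\rangle$. For $x \in M$ we have $\sum_i \|x\xi_i\|_2^2 = \varphi(x^*x) = \|\hat x\|_2^2$. Hence the maps $\hat x \mapsto x\xi_i$ extend to operators $b_i \in M'$ with $\sum_i b_i^*b_i = 1$. Writing $b_i = Ja_i^*J$ with $a_i \in M$, we get $\xi_i = \hat a_i$. The formula for $\PP_\varphi$ follows from $\varphi(y^*Tx) = \sum_i \langle Tb_i\hat x, b_i\hat y\rangle$.

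Since $\varphi^*(T) = \sum_i \langle TJ\xi_i, J\xi_i\rangle$, the same computation applies to $\varphi^*$ with $a_i^*$ in place of $a_i$. Conjugating the result by $J$ gives $\sum_i a_i^*a_i = 1$ and the formula for $\PP_\varphi^{\rm o}$.
\end{proof}

The hyperstate $\varphi$ is strongly generating if the unital algebra generated by $\{a_i\}_i$, without adjoints, is weakly dense in $M$. In \cite{daspeterson} this is phrased in terms of $z_i = a_i^*$, which is equivalent because the adjoint is weakly continuous.

\section{Biharmonic operators}

Both theorems will follow from the next lemma.

\begin{lem}\label{lem:main}
Let $M \subset \BB(\HH)$ be a von Neumann algebra, and let $\{a_i\}_i \subset M$ and $\{b_j\}_j \subset M'$ satisfy $\sum_i a_i^*a_i = \sum_j b_j^*b_j = 1$. Set $\LL(S) = \sum_i a_i^*Sa_i$ and $\RR(S) = \sum_j b_j^*Sb_j$, and suppose $\xi \in \HH$ is a unit vector such that
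\begin{equation}\label{eq:agree}
\langle \LL(S)\xi,\xi\rangle = \langle \RR(S)\xi,\xi\rangle, \qquad S \in \BB(\HH).
\end{equation}
If $T \in \Har(\LL) \cap \Har(\RR)$, then for all $n \geq 0$ and all choices of indices we have
\[
[T,a_i]\,a_{i_1}\cdots a_{i_n}\xi = 0 \qquad \text{and} \qquad [T,b_j]\,b_{j_1}\cdots b_{j_n}\xi = 0.
\]
\end{lem}

\begin{proof}
The hypotheses are symmetric in the two families, so it is enough to prove the first equation. Since $b_j \in M'$, the map $\RR$ is $M$-bimodular and commutes with $\LL$. Expanding and using $\LL(T) = T$ gives
\begin{equation}\label{eq:defect}
\begin{aligned}
D := \sum_i [T,a_i]^*[T,a_i]
&= \LL(T^*T) - \LL(T)^*T - T^*\LL(T) + T^*T \\
&= \LL(T^*T) - T^*T.
\end{aligned}
\end{equation}
The same identity for $\RR$ shows that $\RR(X^*X) \geq X^*X$ whenever $\RR(X) = X$. By bimodularity this applies to each $X = [T,a_i]$, and summing over $i$ gives $\RR(D) \geq D$.

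Now set
\[
d_n = \langle \LL^n(D)\xi,\xi\rangle = \sum_{i,i_1,\ldots,i_n} \|[T,a_i]\,a_{i_1}\cdots a_{i_n}\xi\|^2 .
\]
Applying (\ref{eq:agree}) to $S = \LL^n(D)$ we have
\[
d_{n+1} = \langle \RR(\LL^n(D))\xi,\xi\rangle = \langle \LL^n(\RR(D))\xi,\xi\rangle \geq d_n,
\]
while by (\ref{eq:defect}), for every $k \geq 1$,
\[
d_0 + \cdots + d_{k-1} = \langle (\LL^k(T^*T) - T^*T)\xi,\xi\rangle \leq \|T\|^2 .
\]
A nonnegative, nondecreasing, summable sequence is zero, so $d_n = 0$ for all $n$.
\end{proof}

\begin{thm}[Das--Peterson]\label{thm:biharmonic}
If $\varphi$ is a normal regular strongly generating hyperstate for a tracial von Neumann algebra $(M,\tau)$, then $\Har(\PP_\varphi) \cap \Har(\PP_\varphi^{\rm o}) = \mathcal Z(M)$.
\end{thm}

\begin{proof}
Take $a_i$ and $b_i$ as in Proposition~\ref{prop:form}, so that $\LL = \PP_\varphi^{\rm o}$ and $\RR = \PP_\varphi$. Central elements commute with both families, and so are fixed by both maps.

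Conversely, suppose $T$ is fixed by both maps. As $a_i\hat 1 = b_i\hat 1$, condition (\ref{eq:agree}) holds for $\xi = \hat 1$. The unital algebras generated by $\{a_i\}_i$ and $\{b_i\}_i$ are weakly dense in $M$ and $M'$ respectively, so $\hat 1$ is cyclic for each of them. Lemma~\ref{lem:main} then gives $[T,a_i] = [T,b_i] = 0$ for all $i$. Thus $T$ commutes with $M$ and with $M'$, i.e., $T \in \mathcal Z(M)$.
\end{proof}

The trace was needed only to produce the two families. The same proof gives $\Har(\LL) \cap \Har(\RR) = \mathcal Z(M)$ in the setting of Lemma~\ref{lem:main} whenever $\xi$ is cyclic and separating for $M$ and the families generate weakly dense unital subalgebras of $M$ and $M'$. In particular, it applies to the pairs of maps on non-tracial algebras described in \cite[Section 1.2]{zhou}.

We now turn to the MV-property.

\begin{thm}[Das--Peterson]\label{thm:mv}
Suppose the tracial von Neumann algebra $(M,\tau)$ is generated by a group $\mathcal G \subset \mathcal U(M)$. For every $T \in \BB(L^2(M,\tau))$, the weakly closed convex hull $\mathcal C$ of $\{ u(JvJ)T(Jv^*J)u^* \mid u,v \in \mathcal G\}$ contains an element of $\mathcal Z(M)$.
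\end{thm}

\begin{proof}
Given a nonempty finite set $F \subset \mathcal G$, put $a_u = |F|^{-1/2}u$ and $b_u = |F|^{-1/2}Ju^*J$ for $u \in F$. The corresponding maps $\LL$ and $\RR$ are commuting weakly continuous contractions which preserve the weakly compact convex set $\mathcal C$. Each of them moves the average $k^{-2}\sum_{m,n=1}^k \LL^m\RR^n(T)$ by at most $2\|T\|/k$ in norm. Hence a weak cluster point $T_F \in \mathcal C$ of these averages is fixed by both. Since $a_u\hat 1 = b_u\hat 1$, Lemma~\ref{lem:main} with $n = 1$ gives
\begin{equation}\label{eq:local}
[T_F,u]\,\hat v = [T_F,Ju^*J]\,\hat v = 0, \qquad u,v \in F.
\end{equation}

Let $T_0 \in \mathcal C$ be a weak cluster point of the net $\{T_F\}_F$, where the finite sets are ordered by inclusion. For fixed $u$ and $v$ the equations (\ref{eq:local}) are weakly closed conditions, so $T_0$ satisfies them for all $u,v \in \mathcal G$. The vectors $\hat v$, $v \in \mathcal G$, span a dense subspace of $L^2(M,\tau)$. Therefore $T_0$ commutes with $\mathcal G$ and with $J\mathcal GJ$, and so $T_0 \in \mathcal Z(M)$.
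\end{proof}

Lemma~\ref{lem:main} only sees words in the $a_i$, and not in their adjoints. We end by noting that this cannot be avoided: in Theorem~\ref{thm:biharmonic} it is not enough for $\{a_i\}_i$ to generate $M$ as a von Neumann algebra.

\begin{examp}
Let $\Gamma$ be the free group on $s$ and $t$, let $M = L\Gamma$, and consider the normal regular hyperstate $\varphi(T) = \frac12\langle T\delta_s,\delta_s\rangle + \frac12\langle T\delta_t,\delta_t\rangle$. Let $\Gamma_+$ be the monoid generated by $s$ and $t$. Let $f_{m,n}(g)$ be the probability that $vgw \in \Gamma_+$, where $v, w \in \Gamma_+$ are independent uniformly distributed words of lengths $m$ and $n$. Viewing functions on $\Gamma$ as multiplication operators on $\ell^2\Gamma$, we have $\PP_\varphi^{\rm o}(f_{m,n}) = f_{m+1,n}$ and $\PP_\varphi(f_{m,n}) = f_{m,n+1}$. Since $\Gamma_+$ is a monoid, $f_{m,n}$ is nondecreasing in each index, so it converges pointwise to a function $f$ which is fixed by both maps.

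Clearly $f(e) = 1$. For $m,n \geq 1$, the element $vs^{-1}w$ lies outside $\Gamma_+$ exactly when $v$ ends with $t$ and $w$ begins with $t$, so $f(s^{-1}) = 3/4$. Thus $f$ is a biharmonic operator which does not belong to $\mathcal Z(M) = \mathbb C$.
\end{examp}

\end{document}
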